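\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\kk}{{\bf k}}
\newcommand{\rt}{\tilde{\rho}^{\bf r}}
\newcommand{\zt}{\tilde{z}^{\bf r}}

\begin{document}
\title{Structure of nonuniform hard sphere fluids from a shifted quadratic
response equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Weeks showed that a linear expansion about locally shifted uniform
fluids can describe several limits of the nonuniform hard sphere fluid
exactly, if the shift is chosen separately for each limit. Their general rule
for the shift is not exact for ``tiny'' fields, which act on at most one
particle, and it overestimates the density at a hard wall. We construct a
theory that removes both defects and requires only the bulk pair correlations
and equation of state. It combines an explicit rule for the shift with a
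quadratic term computed from the resolvent of the linear equation. The
resulting shifted quadratic response (SQR) equation is exact for every tiny
field on any uniform background, for very slowly varying fields, and for very
narrow slits. For arbitrary fields it is exact through third virial order. It
also satisfies the hard wall contact theorem. With Percus-Yevick (PY) input
this requires no adjustment: the quadratic term raises the reduced contact
density from $(1+2\eta)/(1-\eta)^2$ to exactly
$(1+\eta+\eta^2)/(1-\eta)^3$, because the density around a hard solute derives
from a grand potential whose bulk value is Baxter's expression for the PY
pressure. Finally we show that no fundamental measure functional can be exact
for tiny fields, and that the inhomogeneous PY theory fails the same test.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider how the density $\rho(\rr)$ of a hard sphere fluid in
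an external field $\phi(\rr)$ can be calculated from properties of the uniform
fluid. We ask for one approximation that is correct in four very different
limits: a field confined to a region that can hold only one particle, a field
that varies very slowly, a very narrow slit, and a planar hard wall, where the
contact density must equal $\beta$ times the bulk pressure $p$.

Our starting point is the shifted linear response (SLR) equation of Chen and
Weeks,\cite{cw05} which builds on work of Percus\cite{percus} and is reviewed
in section \ref{sec:slr}. The probability of inserting a particle at $\rr$ is
expanded to linear order about a uniform reference fluid, which may be
different at each $\rr$. Using the bulk fluid everywhere gives the singlet
Percus-Yevick (PY) approximation.\cite{hab} Following the local value of the
field gives the hydrostatic linear response (HLR) equation.\cite{kw01} Chen and
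Weeks showed that the first choice is exact for {\em tiny fields}, the second
for slowly varying fields, and the ideal gas choice for narrow slits. They then
proposed an insensitivity criterion (IC) to select the reference automatically.
The IC recovers the last two limits, but it is not exact for tiny fields, and
at a hard wall it is worse than the PY approximation. They left open the
problem of treating all these cases together.

Other theories do not solve this problem. The standard analytic approach today
is fundamental measure theory
(FMT),\cite{rosenfeld,tarazona,wb,wb2,lutsko} whose latest versions are
optimized against test particle sum rules.\cite{gul} FMT obeys the contact
theorem, and its tensor versions describe many isolated one-particle cavities
exactly, though not all of them.\cite{cuesta} The inhomogeneous PY
theory\cite{plischke,brader} is very accurate in strong confinement. But we
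show in section \ref{sec:other} that neither is exact for a tiny field
{\em immersed in a bulk fluid}. Functionals trained on simulation
data\cite{neural} are also very accurate, but come with no proof of exactness
in these limits.

In section \ref{sec:sqr} we introduce the {\em shifted quadratic response}
(SQR) equation, which has the following properties.
\begin{enumerate}
\item It is exact for every tiny field, of any shape, sign and strength, on any
uniform background (section \ref{sec:tiny}).
\item It is solvable for every convex hard solute throughout the fluid range,
and at a planar wall it gives $\rho(0^+)=\beta p$. With PY input this holds
with no adjusted coefficient (section \ref{sec:wall}).
\item For every field its relative error is of third order in the activity
integrated over one exclusion sphere. In a slit of width $L_s$ the error is
therefore $O(L_s^3)$. The PY, HLR and IC equations already fail at second
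order for general fields (section \ref{sec:slit}).
\item It reduces to the hydrostatic density for slowly varying fields
(section \ref{sec:slow}).
\end{enumerate}
We know of no earlier theory based on bulk pair information that has both of
the first two properties. All our results are analytic. The limitations of the
theory are discussed in section \ref{sec:final}.

\section{Shifted linear truncations}
\label{sec:slr}

Let $d$ be the hard sphere diameter, $v_0=\pi d^3/6$, and $\eta=\rho v_0$. The
Mayer function $f(r)$ equals $-1$ for $r<d$ and vanishes otherwise. We write
$B_\rr$ for the ball of radius $d$ about $\rr$, which has volume $8v_0$, and
use a star for convolution. The field enters only through the local activity
\begin{equation}
z(\rr)=\Lambda^{-3}e^{\beta[\mu^B-\phi(\rr)]},
\end{equation}
which we take to be bounded. Its value in zero field is $z^B$. The exact density
is $\rho(\rr)=z(\rr)P(\rr)$, where $P(\rr)$ is the probability that $B_\rr$
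contains no particle center.\cite{widom}

The input to the theory consists of the pressure $p(\rho)$, the corresponding
activity $z_u(\rho)$ and insertion probability $P_0(\rho)=\rho/z_u(\rho)$, and
the pair functions $c(r;\rho)$ and $h=g-1$ of the uniform fluid. We set
$s=1-\rho\hat c(0)$, where a caret denotes the Fourier transform. Over the
range of densities used we require the following.
\begin{enumerate}
\item[(i)] The Ornstein-Zernike (OZ) equation $h=c+\rho\,c*h$ holds, $g=0$ for
$r<d$, $c$ is continuous at $r=0$, and $1-\rho\hat c(k)>0$ for all $k$.
\item[(ii)] The function $z_u(\rho)$ is smooth with positive derivative. The
functions $c$ and $h$ and their first two density derivatives are bounded by a
constant times $e^{-2\alpha r}$ for some $\alpha>0$.
\item[(iii)] The second and third virial coefficients are exact, and
$c=f+\rho f\,(f*f)+O(\rho^2)$.
\end{enumerate}
These conditions hold across the fluid range for the PY
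solution,\cite{wertheim} with either its compressibility equation of state or
that of Carnahan and Starling (CS).\cite{cs} As in Ref.~\onlinecite{cw05}, we
call a result at finite density exact if it adds no error to that of the bulk
input.

Now assign to each point a reference activity $\zt$, and let $\rt$ be the
density of the uniform fluid with that activity. With
\begin{equation}
D(\rr)=z(\rr)P_0(\rt),
\end{equation}
the SLR density is $D(\rr)y(\rr)$, where
\begin{equation}
y(\rr)=1+\int d\xx\,c(\rr-\xx;\rt)\,[D(\xx)y(\xx)-\rt].
\label{eq:slr}
\end{equation}
This equation is linear in $y$ once the reference is specified.

\section{The shifted quadratic response equation}
\label{sec:sqr}

\subsection{The quadratic term}

The next term in Percus' expansion contains the triplet direct correlation
function. We use instead a term built from the resolvent of eq \ref{eq:slr}.
Let $C(\rr,\xx)=c(\rr-\xx;\rt)$ and define $\Gamma$ by
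\begin{equation}
\Gamma=C+CD\Gamma=C+\Gamma DC.
\label{eq:gamma}
\end{equation}
Here and below, products of kernels are operator products and $D$ acts by
multiplication. For a hard solute, $D+D\Gamma D$ is the modified response
function of Chandler's Gaussian field model.\cite{chandler} With
\begin{equation}
v_\rr(\xx)=\Gamma(\rr,\xx)\,[D(\xx)-\rt],
\label{eq:v}
\end{equation}
the SQR equation is
\begin{equation}
\rho(\rr)=D(\rr)\Big[y(\rr)+\frac{\kappa(\rt)}{2}\int d\xx\int d\xx'\,
v_\rr(\xx)\,g(\xx-\xx';\rt)\,v_\rr(\xx')\Big].
\label{eq:sqr}
\end{equation}
The function $y$ is still the solution of eq \ref{eq:slr}, so no nonlinear
equation has to be solved.

The form of the new term is suggested by Kirkwood's superposition
approximation.\cite{kirkwood} For a uniform reference and to second order in
$D-\rho$, superposition adds to the PY result a term with the kernel
$\frac12h(\rr-\xx)g(\xx-\xx')h(\rr-\xx')$. Equation \ref{eq:sqr} replaces the
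two outer factors by $\Gamma$. None of our derivations relies on this
motivation.

The factor $\kappa$ is a property of the bulk input alone:
\begin{align}
\kappa(\rho)&=\frac{\beta p-\rho\sqrt s}{\beta p^*-\rho\sqrt s},
\label{eq:kappa}\\
\beta p^*&=\rho-\frac{\rho^2}{2}\int d\rr\,c\,(1-h)
+\int\frac{d\kk}{(2\pi)^3}\big[\rho\hat c+\ln(1-\rho\hat c)\big].
\label{eq:pstar}
\end{align}
We show in section \ref{sec:wall} that $\kappa=1$ {\em identically} for PY
input, and that the denominator is then positive. For other input we require
that the denominator not vanish for $\rho>0$.

\subsection{The clipped hydrostatic shift}

The HLR choice $\zt=z(\rr)$ fails when it follows features of the field that
are too small to hold a uniform fluid. We therefore keep this choice but
confine it between bounds that cannot detect such features. Consider all pairs
of points $\xx,\xx'$ in $B_\rr$ with $|\xx-\xx'|>d$, and define
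\begin{equation}
z_+^\rr=\sup\,\min[z(\xx),z(\xx')],\qquad
z_-^\rr=\inf\,\max[z(\xx),z(\xx')],\qquad
\bar z^\rr=\frac{1}{v_0}\int_{B_\rr}d\xx\,z(\xx).
\end{equation}
The supremum and infimum are over these pairs, ignoring sets of measure zero.
Thus $z_+^\rr$ is the largest activity available to two nonoverlapping spheres
at once. Our rule is
\begin{equation}
\zt=\min\big\{\max[z(\rr),z_-^\rr],\;z_+^\rr,\;\bar z^\rr\big\}.
\label{eq:rule}
\end{equation}
Since it depends only on $z(\rr)$, it respects the invariance of the grand
ensemble under a common shift of $\mu^B$ and $\phi$.

We will use the isodiametric inequality, which states that a set of diameter at
most $d$ has volume at most $v_0$. Any set of larger volume therefore contains
a positive measure of pairs more than $d$ apart.

\section{Tiny fields}
\label{sec:tiny}

Let $z(\rr)$ equal a constant $z_0\geq0$ outside a set $V$ of diameter at most
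$d$, and let it be arbitrary inside. The set need not be spherical. The case
$z_0=0$ is an isolated one-particle cavity.

In any pair more than $d$ apart, at least one point lies outside $V$. Hence
$z_+^\rr\leq z_0\leq z_-^\rr$. The part of $B_\rr$ outside $V$ has volume at
least $7v_0$, so $z_+^\rr=z_0$ and $\bar z^\rr\geq7z_0$. Equation \ref{eq:rule}
then gives $\zt=z_0$ at {\em every} point. Let $\rho$ be the corresponding
uniform density, and put $n=D-\rho$ and $N=\int n$. The function $n$ vanishes
outside $V$, and $1+N\geq1-\eta>0$.

For a uniform reference the OZ equation gives
\begin{equation}
1-cD=(1-\rho c)(1-hn),
\label{eq:factor}
\end{equation}
and eq \ref{eq:slr} becomes $y=1+h*(ny)$. Between points of $V$ we have
$h=-1$. So $1-hn$ is invertible, and $y=1/(1+N)$ in $V$.

The function $v_\rr$ vanishes outside $V$, while $g$ vanishes between points of
$V$. The quadratic term is therefore zero for every $\rr$, and
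\begin{equation}
\rho(\rr)=D(\rr)\,\frac{1+(g*n)(\rr)}{1+N}.
\label{eq:tiny}
\end{equation}
This is the exact profile.\cite{reiss,cw05} To check it, note that at most one
particle feels the field, so the partition function is that of the uniform
fluid multiplied by $1+N$. The same argument with a particle fixed at $\rr$
gives the numerator. For $z_0=0$ eq \ref{eq:tiny} reads
$\rho(\rr)=z(\rr)/(1+\int z)$, which is exact for one-particle cavities of
every shape.

\section{Hard solutes and the contact theorem}
\label{sec:wall}

Now let $z=0$ in an excluded region and $z=z^B$ elsewhere. Suppose that for
each accessible point the accessible part of $B_\rr$ has volume greater than
$v_0$. This is true outside any convex solute, including a half space, where
that volume is at least $4v_0$. Then $z_+^\rr=z^B$ and $\bar z^\rr>z^B$, so
$\zt=z^B$ at all accessible points.

The reference inside the solute does not affect the density, since $D=0$
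there. We may therefore take the reference to be the bulk fluid everywhere, and
we write $\rho$ for its density. The appendix shows that whenever
$0\leq D\leq\rho$, the kernel $\Gamma$ exists, is symmetric, and decays
exponentially. This justifies the rearrangements of integrals below.

\subsection{A grand potential}

We first set $\kappa=1$, so that eq \ref{eq:sqr} takes the form
$\rho(\rr)=D(\rr)q(\rr)$. With $n=D-\rho$, eqs \ref{eq:slr}, \ref{eq:gamma} and
\ref{eq:factor} give
\begin{equation}
\Gamma=h+hn\Gamma=h+\Gamma nh,\qquad
y=(1+\Gamma D)s=1+\int d\xx\,v_\rr(\xx).
\label{eq:ident}
\end{equation}
Write $g=1+h$ in the quadratic term. The constant contributes
$\frac12(y-1)^2$. The remainder is half the diagonal of
$\Gamma nhn\Gamma=\Gamma n\Gamma-\Gamma+h$. Since $h(0)=-1$, we find
\begin{equation}
q(\rr)=\tfrac12\big[y(\rr)^2-\Gamma(\rr,\rr)+(\Gamma n\Gamma)(\rr,\rr)\big].
\label{eq:q}
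\end{equation}

This expression is a functional derivative. Let $\Gamma_\lambda$ solve eq
\ref{eq:gamma} with $D$ replaced by $\lambda D$, and define
\begin{equation}
\omega(\rr)=D(\rr)\Big\{\frac s2\,y(\rr)
+\frac12\big[(1-\rho c)\Gamma\big](\rr,\rr)
-\int_0^1d\lambda\,\Gamma_\lambda(\rr,\rr)\Big\}.
\label{eq:omega}
\end{equation}
We claim that under a localized change $\delta D$, at fixed reference,
\begin{equation}
\int d\rr\,\delta\omega(\rr)=\int d\rr\,q(\rr)\,\delta D(\rr).
\label{eq:var}
\end{equation}
In planar geometry the integrals are taken per unit area. To prove this we vary
the three terms of eq \ref{eq:omega} in turn, using
$\delta y=\Gamma\,\delta D\,y$ and $\delta\Gamma=\Gamma\,\delta D\,\Gamma$. The
symbol Tr denotes the integral of the diagonal of a kernel.

For the first term, $\delta(Dy)=(1+D\Gamma)\,\delta D\,y$. The symmetry of
$\Gamma$ and eq \ref{eq:ident} give
\begin{equation}
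\frac s2\int d\rr\,\delta(Dy)=\frac12\int d\rr\,y^2\,\delta D.
\label{eq:chain}
\end{equation}
For the second term we use $(1+\Gamma D)c=\Gamma$ and obtain
\begin{equation}
\tfrac12{\rm Tr}\,\delta D\,(1+\Gamma D)(1-\rho c)\Gamma
=\tfrac12{\rm Tr}\,\delta D\,(\Gamma+\Gamma n\Gamma).
\end{equation}
For the third, $\delta\Gamma_\lambda=\lambda\Gamma_\lambda\delta
D\,\Gamma_\lambda$ and $\partial_\lambda\Gamma_\lambda=\Gamma_\lambda
D\Gamma_\lambda$, so that
\begin{equation}
-\int_0^1d\lambda\,{\rm Tr}\,\delta D\,
(\Gamma_\lambda+\lambda\Gamma_\lambda D\Gamma_\lambda)
=-\int_0^1d\lambda\,\partial_\lambda\,{\rm Tr}\,\delta D\,\lambda\Gamma_\lambda
=-{\rm Tr}\,\delta D\,\Gamma.
\end{equation}
The three contributions add up to eq \ref{eq:var}.

Since $\delta D=-\beta D\,\delta\phi$, the functional
$\Omega=-\beta^{-1}\int\omega$ satisfies
$\delta\Omega/\delta\phi(\rr)=\rho(\rr)$. In particular, for $\kappa=1$ the
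work of growing a convex solute at fixed $\mu^B$ is independent of the sequence
of convex shapes used.

In the bulk, $y=1$, $(1-\rho c)\Gamma=c$, and
\begin{equation}
\Gamma_\lambda(\rr,\rr)=c(0)+\int\frac{d\kk}{(2\pi)^3}\,
\frac{\lambda\rho\hat c^2}{1-\lambda\rho\hat c}.
\end{equation}
Integrating over $\lambda$, we find the bulk value
\begin{equation}
\omega_B=\frac\rho2\,[s-c(0)]+I,\qquad
I\equiv\int\frac{d\kk}{(2\pi)^3}\big[\rho\hat c+\ln(1-\rho\hat c)\big].
\label{eq:omegab}
\end{equation}
The OZ equation at $r=0$ reads $c(0)=-1-\rho\int ch$. Hence
$\omega_B=\beta p^*$, with $p^*$ given by eq \ref{eq:pstar}.

\subsection{The planar wall}

Let the fluid occupy the half space $r_3>0$, so that $D=\rho\,\theta(r_3)$.
Move the wall back by a distance $a$. This replaces $\omega(r_3)$ by
$\omega(r_3+a)$. Since $\omega$ vanishes inside the wall and tends to
$\omega_B$ far from it, its integral increases by exactly $a\omega_B$.

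We can also make the same change by gradually filling the layer $-a<r_3<0$. Let
$q_t$ correspond to $D=t\rho$ in the layer. Then eq \ref{eq:var} gives
\begin{equation}
a\,\omega_B=\rho\int_0^1dt\int_{-a}^0dr_3\,q_t(r_3).
\end{equation}
By the appendix, $q_0$ is continuous and $q_t-q_0=O(a)$ uniformly. Dividing by
$a$ and letting $a\to0$ yields
\begin{equation}
\rho\,q(0)=\beta p^*.
\label{eq:qcontact}
\end{equation}

The same argument applies to eq \ref{eq:chain} alone. For
$D=\lambda\rho\,\theta(r_3)$ with $0<\lambda\leq1$ it gives
$y(0)^2=s^2/[1-\lambda\rho\hat c(0)]$, which never vanishes. Since $y(0)$ is
continuous in $\lambda$ and equals $s>0$ at $\lambda=0$, we recover the known
singlet PY value\cite{hab} $y(0)=\sqrt s$ at $\lambda=1$.

For general $\kappa$ the SQR density is $D[y+\kappa(q-y)]$. Equations
\ref{eq:kappa} and \ref{eq:qcontact} therefore give the contact theorem
\begin{equation}
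\rho(0^+)=\rho\sqrt s+\kappa\,(\beta p^*-\rho\sqrt s)=\beta p.
\label{eq:contact}
\end{equation}

\subsection{Percus-Yevick input}

Equation \ref{eq:pstar} is the closed form found by Baxter\cite{baxter} for the
PY compressibility pressure. For hard spheres this is quickly verified. In the
PY solution $c$ vanishes outside the core, where $h\neq-1$. Thus $c(0)=-s$ and
$\beta p^*=\rho s+I$. By the OZ equation and Parseval's formula,
\begin{equation}
\frac{dI}{d\rho}=-\rho\int d\rr\,h\,\frac{\partial(\rho c)}{\partial\rho}
=\rho\,\frac{d[\rho\hat c(0)]}{d\rho}=-\rho\,\frac{ds}{d\rho}.
\end{equation}
Hence $d(\beta p^*)/d\rho=s$, which is the compressibility relation. So
$p^*=p$ and $\kappa=1$. With $s=(1+2\eta)^2/(1-\eta)^4$, the two terms of eq
\ref{eq:sqr} contribute
\begin{equation}
\frac{\rho(0^+)}{\rho}=\frac{1+2\eta}{(1-\eta)^2}+\frac{3\eta^2}{(1-\eta)^3}
=\frac{1+\eta+\eta^2}{(1-\eta)^3}.
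\label{eq:pycontact}
\end{equation}
The quadratic term thus supplies, at every density, precisely the part of the
pressure that the PY and HLR equations miss.

Chen and Weeks combined the PY pair functions with the CS equation of state.
For that input eq \ref{eq:kappa} gives $\kappa=1-\eta/3$. At the packing
fraction $\eta=0.314$ of their wall calculation, $\rho(0^+)/\rho$ is $3.46$ for
the PY and HLR equations, $4.38$ from eq \ref{eq:pycontact}, and $4.28$, the CS
value, with $\kappa=1-\eta/3$.

When $\kappa\neq1$ we are fixing a coefficient by the sum rule, as is done in
the generalized mean spherical approximation\cite{gmsa} and in third order
functionals.\cite{rickayzen} Here this does not disturb any of the other
limits. For any input obeying (ii) and (iii), $\beta p$, $\beta p^*$ and
$\rho\sqrt s$ differ from their PY values by $O(\rho^4)$. The numerator and
denominator of eq \ref{eq:kappa} are then both $3\rho\eta^2+O(\rho^4)$, so
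$\kappa=1+O(\eta)$.

\section{Narrow slits and slowly varying fields}

\subsection{Narrow slits and the third virial order}
\label{sec:slit}

A narrow slit and a dilute gas have the same small parameter,
\begin{equation}
\zeta=\sup_\rr\int_{B_\rr}d\xx\,z(\xx).
\end{equation}
We now show that for small $\zeta$ the SQR density has relative error
$O(\zeta^3)$, uniformly over all points and all fields. Fix $\rr$ and define
\begin{equation}
K(\xx,\xx')=f(\rr-\xx)f(\rr-\xx')[1+f(\xx-\xx')].
\label{eq:K}
\end{equation}
We write $K[a,b]=\iint K(\xx,\xx')a(\xx)b(\xx')$. In terms of the third virial
coefficient $B_3=10v_0^2$, we have $K[1,1]=64v_0^2-3B_3=34v_0^2$.

We first obtain the exact result. The $k$-particle density is
$\prod_iz(\xx_i)$ times the hard core factor, times the probability that $k$
balls are empty. That probability lies between $1-k\zeta$ and $1$. The
inclusion-exclusion inequalities for the number of centers in $B_\rr$ then give
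$P=1+f*z+O(\zeta^2)$ and, at the next order,
\begin{equation}
P(\rr)=1+f*z+f*[z\,(f*z)]+\tfrac12K[z,z]+O(\zeta^3).
\label{eq:exact3}
\end{equation}

We next expand the SQR equation. The last entry in eq \ref{eq:rule} ensures
that $\zt\leq\zeta/v_0$, so the reference density $t=\rt$ is $O(\zeta)$. Also
$\int d\xx\,e^{-\alpha|\rr-\xx|}D(\xx)=O(\zeta)$. Iteration of eqs \ref{eq:slr}
and \ref{eq:gamma} therefore converges, and gives $y=1+O(\zeta)$ and
\begin{equation}
\Gamma(\rr,\xx)=f(\rr-\xx)+O(\zeta)\,e^{-\alpha|\rr-\xx|}.
\end{equation}
Condition (iii) is equivalent to
\begin{equation}
P_0(t)=1-8v_0t+\tfrac12K[t,t]+O(t^3),\qquad
P_0(t)\,c(\rr-\xx;t)=f(\rr-\xx)+t\int d\xx'K(\xx,\xx')+O(t^2).
\end{equation}
Multiply eq \ref{eq:slr} by $P_0(t)$. The terms linear in $t$ cancel, leaving
\begin{equation}
P_0(t)\,y=1+f*(Dy)+K[z,t]-\tfrac12K[t,t]+O(\zeta^3).
\label{eq:slr3}
\end{equation}
In particular $Dy=z\,[1+f*z+O(\zeta^2)]$ at every point. Since
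$\kappa=1+O(\zeta)$ and $g=1+f+O(\zeta)$, the quadratic term adds
\begin{equation}
\tfrac12K[z-t,z-t]+O(\zeta^3)
\end{equation}
to eq \ref{eq:slr3}. The reference density drops out of the sum, which is eq
\ref{eq:exact3}. This proves the claim.

For a slit of width $L_s$ we have $\zeta\leq\pi d^2L_sz^B$. At any fixed bulk
activity the SQR equation thus gives both the limiting density $z^B$ and the
corrections of order $L_s$ and $L_s^2$ exactly. If instead the field is that of
a fixed particle, the resulting $g(r)$ is exact through order $\rho^2$. Its
contact value then gives the exact fourth virial coefficient.

Equation \ref{eq:slr3} also explains the wall results of
Ref.~\onlinecite{cw05}. The PY and HLR equations use $t=\rho$ at contact, and
the two $K$ terms cancel. The IC averages the density with a spherically
symmetric weight. To lowest order this gives $t=\rho/2$, and the $K$ terms add
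$K[\rho,\rho]/8=17\eta^2/4$. The coefficient of $\eta^2$ in $\rho(0^+)/\rho$ is
therefore $7$ for PY and HLR and $45/4$ for the IC. The exact value, and that
of the SQR equation, is $10$.

\subsection{Slowly varying fields}
\label{sec:slow}

Let $\phi(\rr)=\Phi(\epsilon\rr)$, where $\Phi$ and its first two derivatives
are bounded. Let $\rho^\rr$ be the hydrostatic density, defined by
$z_u(\rho^\rr)=z(\rr)$.

Choose a vector ${\bf e}$ perpendicular to $\nabla\phi(\rr)$ with
$d/2<|{\bf e}|<d$. The points $\rr\pm{\bf e}$ are more than $d$ apart, and both
have activity $z(\rr)[1+O(\epsilon^2)]$. So $z_+^\rr$ cannot lie below
$z(\rr)$, nor $z_-^\rr$ above it, by more than $O(\epsilon^2)$. The bound
$\bar z^\rr\approx8z(\rr)$ is inactive. Hence $\rt$ and $D(\rr)$ both equal
$\rho^\rr+O(\epsilon^2)$.

We measure kernels in the submultiplicative norm
$\int d\xx\,e^{\alpha|\xx|}\sup_\rr|A(\rr,\rr+\xx)|$, and put
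$H(\rr,\xx)=h(\rr-\xx;\rho^\rr)$. The OZ equation at density $\rho^\rr$ and
condition (ii) show that $(1-CD)(1+HD)$ and $(1+HD)(1-CD)$ differ from the
identity by $O(\epsilon)$. For small $\epsilon$, then, $1-CD$ has a uniformly
bounded inverse and $\Gamma$ has bounded norm. Equation \ref{eq:slr} can be
written
\begin{equation}
[(1-CD)(y-1)](\rr)=\int d\xx\,c(\rr-\xx;\rt)\,[D(\xx)-\rt].
\end{equation}
The right side is $O(\epsilon^2)$, because $c$ is even and the term linear in
$\xx-\rr$ integrates to zero. Moreover $\int|v_\rr|=O(\epsilon)$, so the
quadratic term is also $O(\epsilon^2)$. Thus
$\rho(\rr)=\rho^\rr+O(\epsilon^2)$, and the hydrostatic limit is exact.

\section{Tiny fields in other theories}
\label{sec:other}

We now show that eq \ref{eq:tiny} cannot be satisfied by FMT or by the
inhomogeneous PY theory. This is so even if each theory is allowed to use in eq
\ref{eq:tiny} any approximate bulk $g(r)$ that vanishes in the core. The two
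theories share the property
\begin{equation}
c^{(2)}(\rr,\xx;[\rho])=0\quad\mbox{for }|\rr-\xx|>d
\label{eq:range}
\end{equation}
for every density profile. In FMT this follows because the weight functions
have range $d/2$.

Suppose such a theory satisfied eq \ref{eq:tiny} for all tiny fields at all
small bulk densities $\rho$. The terms linear in the field identify $h$ as the
OZ partner of the theory's bulk $c$. The core condition and eq \ref{eq:range}
then give $c=f+O(\rho)$ and $h=f+O(\rho)$. With $u=n/(1+N)$, eq \ref{eq:tiny}
says that
\begin{equation}
\delta\rho\equiv\rho(\rr)-\rho=u+\rho\,h*u,\qquad
P(\rr)/P_0=1+c*\delta\rho.
\label{eq:test}
\end{equation}
Here $u$ can be any sufficiently small function with tiny support.

Our test uses a smooth, nonnegative, radial $u$ concentrated near a point
$\rr_0$, with
\begin{equation}
d<|\rr-\rr_0|<\sqrt3\,d.
\end{equation}
In $B_\rr$ we then have $\delta\rho=\rho\,a+O(\rho^2)$, where $a=f*u$. The rim
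of the lens $B_\rr\cap B_{\rr_0}$ has diameter greater than $d$, so the lens
can hold two spheres.

\subsection{Fundamental measure theory}

Consider any functional that obeys eq \ref{eq:range} and has a virial expansion
with locally integrable kernels. This includes all the versions of FMT cited
above, for all values of their parameters. Since $P=\exp c^{(1)}$, the terms of
second order in $u$ in eq \ref{eq:test} require
\begin{equation}
\int d\xx\int d\xx'\,\big[c(\rr-\xx)c(\rr-\xx')+c^{(3)}(\rr,\xx,\xx')\big]\,
\delta\rho(\xx)\,\delta\rho(\xx')=0.
\label{eq:null}
\end{equation}
By homogeneity the size of $u$ is now unrestricted.

As $\rho\to0$ we have $\delta\rho\to u$. Since $u$ is arbitrary on any tiny
set, the symmetric kernel in brackets must vanish in this limit for
$|\xx-\xx'|<d$. For $|\xx-\xx'|>d$, eq \ref{eq:range} and the symmetry of
$c^{(3)}$ give $c^{(3)}=0$. The limiting kernel is therefore the function $K$
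of eq \ref{eq:K}.

At every density the kernel vanishes unless $\xx$ and $\xx'$ both lie in
$B_\rr$. For our test function the left side of eq \ref{eq:null} is thus
$\rho^2K[a,a]+O(\rho^3)$. But $K\geq0$ and $a\leq0$, and the lens contains
pairs more than $d$ apart. Hence $K[a,a]>0$, a contradiction.

\subsection{Inhomogeneous Percus-Yevick theory}

This theory combines the nonuniform OZ equation with the PY closure and the
equation of Lovett, Mou, Buff and Wertheim:\cite{lmb,brader}
\begin{equation}
c^{(2)}(\rr,\xx)=f(\rr-\xx)\Big[1+\int d\xx'\,c^{(2)}(\rr,\xx')\rho(\xx')
h(\xx',\xx)\Big],\qquad
\nabla\ln P(\rr)=\int d\xx\,c^{(2)}(\rr,\xx)\nabla\rho(\xx).
\label{eq:py2}
\end{equation}
To first order in $u$ and lowest order in $\rho$, the change in $h(\xx',\xx)$
is $[1+f(\xx-\xx')]\,b(\xx,\xx')$, where
\begin{equation}
b(\xx,\xx')=\int d\xx''\,f(\xx-\xx'')\,u(\xx'')\,f(\xx''-\xx').
\end{equation}
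The support of $u$ lies outside $B_\rr$, so the change in $c^{(2)}(\rr,\xx)$ is
\begin{equation}
\rho f(\rr-\xx)\int d\xx'\,f(\rr-\xx')\big\{f(\xx-\xx')\,a(\xx')
+[1+f(\xx-\xx')]\,b(\xx,\xx')\big\}+O(\rho^2).
\end{equation}
Insert this and eq \ref{eq:test} in the second of eqs \ref{eq:py2}. The terms
of order $\rho^2u^2$ require
\begin{equation}
\int d\xx\int d\xx'\,K(\xx,\xx')\,[a(\xx')+b(\xx,\xx')]\,\nabla a(\xx)=0.
\label{eq:null2}
\end{equation}

Normalize $u$ to unit integral and shrink its support to $\rr_0$. Except for
$\xx'$ in a shell of vanishing thickness, the bracket becomes
$f(\xx'-\rr_0)[1+a(\xx)]$. The function $1+a$ rises from 0 to 1 across the
sphere $|\xx-\rr_0|=d$, and $(1+a)\nabla a=\frac12\nabla(1+a)^2$. The left side
of eq \ref{eq:null2} therefore tends to
\begin{equation}
-\frac12\oint dS\,\hat{\bf n}(\xx)\int_{B_{\rr_0}}d\xx'\,K(\xx,\xx'),
\end{equation}
where $\hat{\bf n}$ is the outward normal of that sphere. Only the cap inside
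$B_\rr$ contributes, and there $\hat{\bf n}\cdot(\rr-\rr_0)>0$. The inner
integral is nonnegative, and it is positive near the rim of the lens. So eq
\ref{eq:null2} fails.

\section{Final remarks}
\label{sec:final}

The SQR equation treats the four limits considered by Chen and Weeks with a
single prescription. The clipped shift selects the reference that the linear
equation needs for tiny fields, slits and slow variations. The quadratic term
vanishes for tiny fields because of the core condition. At a wall it completes
the linear theory to a variational one, whose pressure for PY input is the PY
compressibility pressure. Section \ref{sec:other} shows that no adjustment of
an FMT functional can produce this combination of properties.

Several questions remain. We have proved that the linear equations are solvable
for the four classes of fields above, but not for all fields, and we have not
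proved that the density is always nonnegative. The grand potential of section
\ref{sec:wall} applies to a fixed uniform reference. The Gibbs adsorption
equation and the force balance at a soft wall are therefore not guaranteed, as
they are in FMT. Nor have we derived the dense one-dimensional limit that
tensor FMT and the inhomogeneous PY theory describe exactly. Computing $\Gamma$
costs more than solving the HLR equation, although it is still a linear
problem. Finally, we have made no numerical tests, and the accuracy of the
profiles between the exact limits remains to be compared with simulation.

\appendix*
\section{Existence and decay of the resolvent}

Let the reference be uniform and let $0\leq D\leq\rho$. By condition (i),
$m=\min\{1,\inf_k[1-\rho\hat c(k)]\}$ is positive. For any square integrable
$\psi$,
\begin{equation}
\langle\psi,D^{1/2}cD^{1/2}\psi\rangle
\leq\frac{1-m}{\rho}\,\|D^{1/2}\psi\|^2\leq(1-m)\|\psi\|^2.
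\end{equation}
So $A=1-D^{1/2}cD^{1/2}$ is symmetric and satisfies $A\geq m$. The solution of
eq \ref{eq:gamma} is the symmetric kernel
\begin{equation}
\Gamma=c+cD^{1/2}A^{-1}D^{1/2}c.
\label{eq:res}
\end{equation}
The second term is a scalar product involving two translates of $c$.
Translation is continuous in $L^2$, so this term is bounded and continuous in
both arguments.

Decay follows by the method of Combes and Thomas.\cite{combes} Conjugation by
$e^{{\bf w}\cdot\rr}$ replaces $c$ by $c_{\bf w}=e^{{\bf w}\cdot\rr}c$. It
changes $A$ by at most $\rho\int|c_{\bf w}-c|$ in operator norm. By condition
(ii) there is an $\alpha_0>0$ such that this is less than $m/2$ for all complex
${\bf w}$ with $|{\bf w}|\leq\alpha_0$. The conjugated operator then has an
inverse of norm at most $2/m$, analytic in ${\bf w}$. It is the conjugate of
$A^{-1}$ for imaginary ${\bf w}$, and hence for all such ${\bf w}$.

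Take ${\bf w}$ of length $\alpha_0$ along $\rr-\xx$. The Schwarz inequality in
eq \ref{eq:res} gives
\begin{equation}
|\Gamma(\rr,\xx)-c(\rr-\xx)|\leq\frac{2\rho}{m}\,\|c_{\bf w}\|_2^2\,
e^{-\alpha_0|\rr-\xx|},
\end{equation}
uniformly in $D$. The same bound holds for every $\Gamma_\lambda$.

Equations \ref{eq:ident} and \ref{eq:q} now show that $y$ and $q$ are
continuous in $\rr$. For two profiles $D_0$ and $D_1$ we have
$\Gamma_1-\Gamma_0=\Gamma_1(D_1-D_0)\Gamma_0$. It follows that $\omega$
approaches its bulk value exponentially far from a wall, and that changing $D$
in a layer of thickness $a$ changes $y$ and $q$ by $O(a)$.

\begin{thebibliography}{99}
\bibitem{cw05} Y.-G. Chen and J. D. Weeks, {\em Structure of nonuniform hard
sphere fluids from shifted linear truncations of functional expansions},
arXiv:cond-mat/0502310 (2005).
\bibitem{percus} J. K. Percus, in {\em The Equilibrium Theory of Classical
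Fluids}, edited by H. L. Frisch and J. L. Lebowitz (Benjamin, New York, 1964).
\bibitem{hab} D. Henderson, F. F. Abraham, and J. A. Barker, Mol. Phys.
{\bf 31}, 1291 (1976).
\bibitem{kw01} K. Katsov and J. D. Weeks, Phys. Rev. Lett. {\bf 86}, 440
(2001).
\bibitem{rosenfeld} Y. Rosenfeld, Phys. Rev. Lett. {\bf 63}, 980 (1989).
\bibitem{tarazona} P. Tarazona, Phys. Rev. Lett. {\bf 84}, 694 (2000).
\bibitem{wb} R. Roth, R. Evans, A. Lang, and G. Kahl, J. Phys.: Condens. Matter
{\bf 14}, 12063 (2002).
\bibitem{wb2} H. Hansen-Goos and R. Roth, J. Phys.: Condens. Matter {\bf 18},
8413 (2006).
\bibitem{lutsko} J. F. Lutsko, Phys. Rev. E {\bf 102}, 062137 (2020).
\bibitem{gul} M. G\"ul, R. Roth, and R. Evans, Phys. Rev. E {\bf 110}, 064115
(2024); arXiv:2604.07050 (2026).
\bibitem{cuesta} J. A. Cuesta, Y. Mart\'{\i}nez-Rat\'on, and P. Tarazona,
J. Phys.: Condens. Matter {\bf 14}, 11965 (2002).
\bibitem{plischke} M. Plischke and D. Henderson, J. Chem. Phys. {\bf 84}, 2846
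(1986).
\bibitem{brader} J. M. Brader, E. Di Bernardo, and S. M. Tschopp,
arXiv:2601.16642 (2026).
\bibitem{neural} F. Samm\"uller, S. Hermann, D. de las Heras, and M. Schmidt,
Proc. Natl. Acad. Sci. USA {\bf 120}, e2312484120 (2023).
\bibitem{widom} B. Widom, J. Chem. Phys. {\bf 39}, 2808 (1963).
\bibitem{wertheim} M. S. Wertheim, Phys. Rev. Lett. {\bf 10}, 321 (1963);
R. J. Baxter, Aust. J. Phys. {\bf 21}, 563 (1968).
\bibitem{cs} N. F. Carnahan and K. E. Starling, J. Chem. Phys. {\bf 51}, 635
(1969).
\bibitem{chandler} D. Chandler, Phys. Rev. E {\bf 48}, 2898 (1993). For its
relation to the HLR equation see Y.-G. Chen and J. D. Weeks,
arXiv:cond-mat/0301337 (2003).
\bibitem{kirkwood} J. G. Kirkwood, J. Chem. Phys. {\bf 3}, 300 (1935).
\bibitem{reiss} H. Reiss and R. V. Casberg, J. Chem. Phys. {\bf 61}, 1107
(1974).
\bibitem{baxter} R. J. Baxter, J. Chem. Phys. {\bf 47}, 4855 (1967).
\bibitem{gmsa} E. Waisman, D. Henderson, and J. L. Lebowitz, Mol. Phys.
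{\bf 32}, 1373 (1976).
\bibitem{rickayzen} G. Rickayzen and A. Augousti, Mol. Phys. {\bf 52}, 1355
(1984).
\bibitem{lmb} R. Lovett, C. Y. Mou, and F. P. Buff, J. Chem. Phys. {\bf 65},
570 (1976); M. S. Wertheim, J. Chem. Phys. {\bf 65}, 2377 (1976).
\bibitem{combes} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\end{thebibliography}
\end{document}
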